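\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Km}{\mathcal{K}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\subjclass[2020]{Primary: 52B20, 14J45; Secondary: 14J26, 14M25}
\keywords{Lattice triangles, Ehrhart polynomial, sectional genus, Scott's inequality, log del Pezzo surfaces}

\begin{document}

\begin{abstract}
Hofscheier, Nill and \"Oberg found infinitely many cones that are avoided by the Ehrhart polynomials of lattice triangles, and asked for an algebro-geometric generalization. We show that translates of these cones are avoided by the degree and sectional genus of every log canonical variety of Picard number one, in any dimension. We find the optimal translates and all lines in the ``spikes'' between them that carry infinitely many points. For surfaces we determine the possible invariants exactly whenever $-K$ is ample and $K^2>9$. This contains the theorem on triangles and shows that the spikes are periodic. We also count the Ehrhart polynomials of lattice triangles asymptotically.
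\end{abstract}

\title[Scott-type inequalities in Picard number one]{On Scott-Type Inequalities for Lattice Triangles and Varieties of Picard Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $P\subseteq\R^2$ be a \emph{lattice polygon}, that is, a convex polygon with vertices in $\Z^2$. If $P$ has $b$ lattice points on its boundary and $i$ in its interior, then by Pick's formula twice its area equals
\begin{equation}\label{eq:pick}
d=2i+b-2 .
\end{equation}
The Ehrhart polynomial of $P$ is $\frac d2t^2+\frac b2t+1$, and we record it by the pair $(b,d)$. Scott \cite{Scott} proved that $b\le 2i+6$ if $i\ge1$ and $(b,i)\neq(9,1)$. Apart from $b\ge3$, there are no other restrictions \cite{HS}.

\smallskip

The set $\Tm$ of pairs $(b,d)$ of \emph{lattice triangles} is much smaller.

\begin{defn}
For integers $c\ge2$ and $k\ge0$ consider the open affine cone
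\[
\sigma^\circ_{c,k}\coloneqq\{(b,d)\in\R^2 : cb-k<d<(c+1)(b-2c-2)\}.
\]
\end{defn}

Changing $k$ translates the cone along its upper facet.

\begin{thm}[Hofscheier--Nill--\"Oberg \cite{HNO}]\label{thm:hno}
The set $\Tm$ is disjoint from $\sigma^\circ_{c,2c}$ for all $c\ge2$.
\end{thm}

Two questions are raised in \cite{HNO}: whether this theorem is an instance of a more general statement in algebraic geometry, and how to make precise the periodic patterns seen in the ``spikes'' between the cones. Hamm \cite{Hamm} explained the origin of these patterns and described them in part. Here we answer both questions.

\smallskip

A \emph{polarized variety} $(X,L)$ is a normal complex projective variety of dimension $n\ge2$ with an ample Cartier divisor. Its degree is $d=L^n$, and its sectional genus is the integer $i$ with $2i-2=(K_X+(n-1)L)L^{n-1}$. We define $b$ by \eqref{eq:pick}, so $b\equiv d \pmod 2$. Let $\Lm$ (resp.\ $\Km$) be the set of pairs $(b,d)$ of log canonical (resp.\ klt) polarized varieties of Picard number one and \emph{arbitrary dimension}. Lattice triangles correspond to polarized toric surfaces of Picard number one, with the same $b,i,d$. Hence $\Tm\subseteq\Km\subseteq\Lm$.

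\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $c\ge2$, and put $\kappa=1$ for even $c$ and $\kappa=2$ for odd $c$. Then
\[
\Lm\cap\sigma^\circ_{c,0}=\emptyset\qquad\text{and}\qquad\Km\cap\sigma^\circ_{c,\kappa}=\emptyset .
\]
Neither cone can be replaced by a larger open convex set.
\item Let $h\ge1$ and $k$ be integers. The line $d=hb-k$ contains infinitely many points of $\Km$ if and only if
\[
k=u+v+w-h^2>0\quad\text{for some positive divisors $u,v,w$ of $h^2$.}
\]
For $\Lm$ the only additional value is $k=0$.
\end{enumerate}
\end{thm}

For surfaces we can decide every single pair in the region $b>0$, $b^2>9d$. This region contains all pairs with integral $b,i$ in the cones of Theorem~\ref{thm:hno}. It is much larger than their union, on which $d=O(b^{3/2})$.

\begin{defn}
A \emph{fibre type} is a triple $(\mu,\theta,\delta)$ of one of the three kinds
\[
\text{I: }\Big(m,\ \frac am,\ 1-\frac1m\Big),\qquad
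\text{II: }\Big(em,\ \frac am+\frac1{em^2},\ 1-\frac1{em^2}\Big),\qquad
\text{III: }\Big(4e-2,\ \frac e{2e-1},\ 1\Big),
\]
where $e\ge1$ is an integer and $0<a<m$ are coprime integers.
\end{defn}

\begin{thm}\label{thm:exact}
Let $b,d>0$ and $b^2>9d$. There is a log canonical polarized surface of Picard number one with invariants $(b,d)$ if and only if, for some integers $h\ge1$ and $\ell\ge2$, one of the following holds.
\begin{enumerate}
\item[(a)] $(b,d)=(h\ell,h^2\ell)$.
\item[(b)] There is a finite, possibly empty, list of fibre types $(\mu_j,\theta_j,\delta_j)$ with $\mu_j\mid h$ such that
\[
d=h^2\Big(\ell-\sum\theta_j\Big)\qquad\text{and}\qquad hb-d=h^2\Big(2-\sum\delta_j\Big)\ge0 .
\]
\end{enumerate}
There is a klt such surface if and only if \textup{(b)} holds with $\sum\delta_j<2$. We have $(b,d)\in\Tm$ if and only if \textup{(b)} holds with at most two fibre types, all of kind \textup{I}.
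\end{thm}

\begin{cor}\label{cor:periodic}
Let $\mathcal S$ be the set of pairs of the toric, the klt, or the log canonical polarized surfaces of Picard number one. If $h\ge2$ is an integer, $b>2(h+1)^2$ and $0\le hb-d\le2h^2$, then
\[
(b,d)\in\mathcal S\iff(b+h,\,d+h^2)\in\mathcal S .
\]
On $\Tm$, the values of $hb-d$ in this range are exactly the numbers $h(u+v)$ with $u,v$ positive divisors of $h$.
\end{cor}

Finally, we describe the whole of $\Tm$ and find its size. For comparison, Scott's theorem gives $(\frac18+o(1))N^2$ Ehrhart polynomials of lattice polygons with $d\le N$.

\begin{thm}\label{thm:count}
The set $\Tm$ consists of the pairs $\big(g(x+y+z),\,g^2txyz\big)$, where $g,t,x,y,z$ are positive integers, $x,y,z$ are pairwise coprime, and $t$ is odd if $xyz$ is odd. Moreover,
\[
|\{(b,d)\in\Tm : d\le N\}|=\frac{7\pi^2}{1728}\prod_{p\text{ prime}}\Big(1-\frac1p\Big)^2\Big(1+\frac2p\Big)\cdot N\log^3N+O(N\log^2N\log\log N).
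\]
\end{thm}

\begin{remark}
\leavevmode
\begin{enumerate}
\item Theorem~\ref{thm:hno} is recovered at the end of Section~\ref{sec:exact}. It does not extend to non-toric surfaces without translating the cones. For example, $h=2$, $\ell=9$ and the fibre types $(2,\frac12,\frac12)$, $(2,\frac34,\frac34)$ give a klt surface with $(b,d)=(17,31)\in\sigma^\circ_{2,4}$.

\item Neither hypothesis in the definition of $\Lm$ can be dropped. Toric surfaces of arbitrary Picard number realize all pairs allowed by Scott's theorem. Projective cones over curves have Picard number one and realize all $d\ge1$, $i\ge0$. Our proof of Theorem~\ref{thm:main} uses the Picard number only to know that $K_X$ is numerically proportional to $L$.

\item Since $-K_X\equiv\frac bdL$ on a surface of Picard number one, the closest predecessor of Theorem~\ref{thm:main} is Alexeev's description \cite{Ale89} of the fractional indices of klt del Pezzo surfaces, which accumulate only at $0$ and at the numbers $1/h$. It accounts qualitatively for the spikes of klt surfaces. To our knowledge, the optimal cones and the explicit lists above are new.

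\item The reduction to surfaces is due to Alexeev \cite{Ale91} and Ambro \cite{Ambro} in the klt case, and we adapt Ambro's argument. The surfaces that arise in the proof of Theorem~\ref{thm:exact} have height one in the sense of Palka and Pe{\l}ka, who list the singularity types of all log canonical del Pezzo surfaces of rank one and height one \cite{PP}. We derive the few fibres that we need directly. The first sentence of Theorem~\ref{thm:count} is a symmetric form of the Hermite normal form criterion stated in \cite{HNO}.

\item We do not determine $\Lm$ point by point. In higher dimensions, Theorem~\ref{thm:main} leaves open which points of the listed lines occur, as well as finitely many further points in each spike. For non-toric surfaces we make no claim outside the region of Theorem~\ref{thm:exact}.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

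We cut $X$ down to a surface, and then find a ruling that plays the role of the projection of a triangle along its longest edge. We use the terminology of \cite{KM} and abbreviate log canonical to lc. If $K_X\equiv-rL$, then $b=(r-n+2)d$, so $b>0$ means $r>n-2$.

\begin{lem}\label{lem:ladder}
Let $(X,L)$ be an lc polarized variety of dimension $n\ge3$ with $K_X\equiv-rL$ and $r>n-2$. Then $|L|\ne\emptyset$, and a general $H\in|L|$ is a normal lc variety. If $X$ is klt, so is $H$.
\end{lem}

\begin{proof}
We use the following results of Ambro and Fujino, see \cite[Sections 8, 9, 11]{Fujino}. Let $(X,B)$ be a projective lc pair and $D$ a Cartier divisor with $D-(K_X+B)$ ample. Then $H^j(X,D)=0$ for $j>0$. If $W$ is a minimal lc centre, then $W$ is normal, $H^j(W,D)=0$ for $j>0$, and $H^0(X,D)\to H^0(W,D)$ is surjective.

We first prove a non-vanishing statement. Let $W\subseteq X$ be a normal subvariety of dimension $w$. Let $\rho>0$, and suppose that $H^j(W,sL)=0$ for $j>0$ and all integers $s>-\rho$. We claim that $H^0(W,L)\neq0$ if
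\begin{equation}\label{eq:nonvan}
\rho>w-1,\qquad\text{or}\qquad \rho>w-2\ge0\ \text{ and }\ K_W\cdot L|_W^{w-1}\le-\rho\,L|_W^w .
\end{equation}
Otherwise the polynomial $\chi(W,sL)$, of degree $w$, vanishes at $s=1$. It is positive at $0$ and for large $s$, so it has at least two positive roots, counted with multiplicity. It also vanishes at the negative integers greater than $-\rho$. In the first case of \eqref{eq:nonvan} these are too many roots. In the second case the roots are $-1,\dots,-(w-2)$ and two positive numbers, so their sum exceeds $-w(w-2)/2$. But by Riemann--Roch the sum is $\frac w2K_W\cdot L|_W^{w-1}/L|_W^w\le-w\rho/2$. This proves the claim. Taking $W=X$ and $\rho=r$ gives $|L|\ne\emptyset$.

Let $\varphi\colon\widetilde X\to X$ be a log resolution of $X$ and $|L|$. Write $\varphi^*K_X=K_{\widetilde X}+\Gamma$ and $\varphi^*H=\widetilde H+\Phi$, where $\Phi$ is the fixed part and $\widetilde H$ is a general member of a free system. Suppose that a component of $\Phi$ has coefficient at least $1$ in $\Gamma+\Phi$. Let $t\in[0,1]$ be minimal such that some component of $\Phi$ has coefficient $1$ in $\Gamma+t\Phi$. Then $(X,tH)$ is lc and has a minimal lc centre $W$ inside the base locus of $|L|$. Put $\rho=r-t>n-3$. If $\dim W\le n-2$, the first case of \eqref{eq:nonvan} holds. If $W$ is a divisor, the second case holds by adjunction, as the different is effective. So $L|_W$ has a nonzero section, which extends to $X$. This is a contradiction.

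Thus all components of $\Phi$ have coefficient less than $1$ in $\Gamma+\Phi$. Hence $H$ is reduced, and $(X,H)$ is lc and is plt outside the non-klt locus $Z$ of $X$. In particular $H\setminus Z$ is normal \cite[Proposition 5.51]{KM}. As $(X,H)$ is lc, $H$ contains no lc centre of $X$, so $H\cap Z$ has codimension at least two in $H$. An lc variety has depth at least $\min(3,\operatorname{codim}x)$ at every point $x$ that is not the generic point of an lc centre \cite[Theorem 7.20]{Kollar}. So $H$ is $S_2$, and therefore normal. It is connected because it is ample. The assertions on its singularities follow by adjunction.
\end{proof}

The pair $(H,L|_H)$ has the same invariants $(b,d)$, and $K_H\equiv-(r-1)L|_H$. So we may work with an lc polarized \emph{surface} $(X,L)$, of any Picard number, such that
\begin{equation}\label{eq:setting}
K_X\equiv-rL,\qquad r=b/d>0,\qquad b^2>9d .
\end{equation}
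Let $\pi\colon Y\to X$ be the minimal resolution. We write $L$ also for $\pi^*L$, so that $b=-K_YL$. A curve is called \emph{exceptional} if $\pi$ contracts it. We have $K_Y+\Delta\equiv-rL$, where $\Delta=\sum a_jE_j$ is supported on the exceptional curves and $0\le a_j\le1$.

\begin{prop}\label{prop:ruling}
Under \eqref{eq:setting}, the surface $Y$ has a $\PP^1$-fibration for which exactly one exceptional curve $E$ is horizontal, and $E$ is a section. Let $F$ be a fibre, let $h=LF$, and let $1-\lambda$ be the coefficient of $E$ in $\Delta$. Then
\begin{equation}\label{eq:strip}
0\le hb-d=\lambda d\le2h^2\qquad\text{and}\qquad 1\le h<b/4 .
\end{equation}
\end{prop}

\begin{proof}
Since $L$ is nef and $K_YL<0$, the surface $Y$ is birationally ruled. It is not $\PP^2$, where $b^2=9d$. So $Y$ is obtained by blow-ups from a $\PP^1$-bundle $Y_0$ over a curve of genus $\gamma$. We have $h\ge1$ as $L$ is big.

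The upper bound in \eqref{eq:strip} is known, see \cite[Lemma 4.2]{Ambro}, but we need the exact formula. Let $L_0$ be the push-forward of $L$ to $Y_0$. Let $B_s$ be the total transform of the curve created by the $s$-th blow-up, and put $\nu_s=LB_s$. The class $2L_0+hK_{Y_0}$ is a multiple of $F$, so its square is zero. Together with $K_{Y_0}^2=8(1-\gamma)$, $d=L_0^2-\sum\nu_s^2$ and $b=-K_{Y_0}L_0-\sum\nu_s$, this gives
\begin{equation}\label{eq:nu}
hb-d=2h^2(1-\gamma)-\sum\nu_s(h-\nu_s).
\end{equation}
The classes $B_s$ and $F-B_s$ are represented by effective divisors of $K_Y$-degree $-1$. Each of these contains a non-exceptional curve, since $K_Y$ is $\pi$-nef. Hence $0<\nu_s<h$, and $hb-d\le2h^2$.

Put $f_j=E_jF$ and $\ell_j=-E_j^2$. Intersecting $K_Y+\Delta$ with $F$ and with $E_j$ gives
\begin{equation}\label{eq:aj}
\sum a_jf_j=2-rh,\qquad a_j\ge1-\frac{2-2p_a(E_j)}{\ell_j}\ge1-\frac2{\ell_j}.
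\end{equation}
In particular $h\le2d/b<b/4$. Consider $D=F+\sum(f_j/\ell_j)E_j$. Distinct curves meet non-negatively and $LD=h$, so the Hodge index theorem yields
\begin{equation}\label{eq:hodge}
\sum f_j^2/\ell_j\le D^2\le h^2/d .
\end{equation}
Combining \eqref{eq:aj} and \eqref{eq:hodge}, we obtain
\[
\sum f_j\le2-rh+2\sum f_j/\ell_j\le2-\tfrac hd(b-2h)<2 .
\]
If $\sum f_j=0$, then $hb=2d$, so $d=hb-d\le2h^2=8d^2/b^2$, contrary to \eqref{eq:setting}. Hence $\sum f_j=1$. Now \eqref{eq:aj} reads $rh=1+\lambda$, that is, $hb-d=\lambda d$.
\end{proof}

\subsection*{The cones}
By \eqref{eq:strip} we have $d\ge h(b-2h)$, and $t(b-2t)$ is increasing for $t\le b/4$. Thus, under \eqref{eq:setting},
\begin{equation}\label{eq:hc}
d<(c+1)(b-2c-2)\ \Longrightarrow\ h\le c .
\end{equation}
Moreover, the identity $b^2-9t(b-2t)=(b-3t)(b-6t)$ shows that
\begin{equation}\label{eq:nine}
d<(c+1)(b-2c-2)\ \text{ and }\ b\ge6(c+1)\ \Longrightarrow\ b^2>9d .
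\end{equation}
Let $(b,d)\in\Lm$ satisfy $cb\le d<(c+1)(b-2c-2)$ with $c\ge2$. Then $b>2(c+1)^2\ge6(c+1)$. By \eqref{eq:nine} and Lemma~\ref{lem:ladder} we may assume \eqref{eq:setting}, and then $(1+\lambda)d=hb\le cb\le d$. So $d=cb$ and $\lambda=0$, and the variety is not klt. Therefore $\Lm\cap\sigma^\circ_{c,0}=\emptyset$ and $\Km\cap\sigma^\circ_{c,1}=\emptyset$. For odd $c$ the number $cb-d$ is even, so $\Km\cap\sigma^\circ_{c,2}=\emptyset$ as well.

\subsection*{The singular point under $E$}
We recall the classification of lc surface singularities \cite[Section 4.1]{KM}, \cite[Section 3.3]{Kollar}. On the minimal resolution, the exceptional set is a smooth elliptic curve, a nodal rational curve, a cycle of rational curves, or one of the following trees of smooth rational curves:
\begin{enumerate}
\item[(i)] a chain;
\item[(ii)] a star with three arms, whose determinants satisfy $1/M_1+1/M_2+1/M_3\ge1$;
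\item[(iii)] a chain with two $(-2)$-curves attached at each end.
\end{enumerate}
Here the determinant of a chain is that of its negated intersection matrix. Conversely, a negative definite tree (i)--(iii) with self-intersections at most $-2$ defines a rational lc singularity. It is klt exactly in case (i) and in case (ii) with strict inequality.

Assume $\gamma=0$ and put $\ell=-E^2$. The exceptional curves lie in the union of $E$ and some fibres, so they form trees (i)--(iii). Remove $E$ from its tree, and call the connected components of the rest \emph{branches}. Each fibre contains at most one branch. Let $\Theta_j$ and $\Lambda_j$ be the $\Q$-divisors supported on the $j$-th branch for which $E+\Theta_j$ and $K_Y+E+\Lambda_j$ have degree zero on all curves of that branch. Put
\[
\theta_j=\Theta_jE,\quad\delta_j=\Lambda_jE,\quad\eps=\ell-\sum\theta_j,\quad\chi=2-\sum\delta_j,\quad\bar E=E+\sum\Theta_j .
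\]
Then $\bar E^2=\bar EE=-\eps$. Since the branches are negative definite,
\begin{equation}\label{eq:Delta}
\Delta=E+\sum\Lambda_j-\lambda\bar E+\Delta',
\end{equation}
where $\Delta'$ is the part of $\Delta$ over the other singular points. So $(K_Y+\Delta)E=0$ becomes
\begin{equation}\label{eq:lambda}
\lambda=\chi/\eps .
\end{equation}
The class $\bar E+\eps F$ is orthogonal to all exceptional curves, and its square is $\eps$. As $hb-d=\lambda d$, we get
\begin{equation}\label{eq:bd}
L\equiv h(\bar E+\eps F)\ \Longrightarrow\ d=h^2\eps,\quad hb-d=h^2\chi .
\end{equation}

A branch is called a \emph{twig} if it is a chain whose first curve meets $E$. It is called a \emph{fork} if it arises from a twig by attaching two $(-2)$-curves, the \emph{tips}, to the last curve. For a twig of determinant $M$, the usual continued fraction formulas say that $\theta_j$ has denominator exactly $M$, that the last curve has coefficient $1/M$ in $\Theta_j$, and that $\delta_j=1-1/M$. For a fork, $\Lambda_j$ has coefficient $\frac12$ on the tips and $1$ elsewhere, so $\delta_j=1$.

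\begin{lem}\label{lem:branches}
Under \eqref{eq:setting} and for $\gamma=0$, every branch is a twig or a fork.
\end{lem}

\begin{proof}
We have $\lambda\le2/\ell$ by \eqref{eq:aj} and $d\le h^2\ell$ by \eqref{eq:hodge}. Hence
\[
9<b^2/d=(1+\lambda)^2d/h^2\le(1+\lambda)^2\ell\le(\ell+2)^2/\ell ,
\]
which forces $\ell\ge5$ because $\ell\ge2$. By the list (i)--(iii), the lemma can only fail for a star with determinants $(2,3,5)$ or $(2,3,6)$ and with $E$ on the third arm. That arm is then $E$ alone, since otherwise its determinant is at least $9$. So $\ell\in\{5,6\}$.

Let $1-\lambda_0$ be the coefficient of the central curve in $\Delta$. The computation leading to \eqref{eq:lambda} also applies to the central curve, and gives
\[
\lambda_0\le\frac{\frac12+\frac13+\frac15-1}{2-\frac12-\frac23-\frac15}=\frac1{19}.
\]
From $(K_Y+\Delta)E=0$ we get $\ell\lambda=1+\lambda_0$. Thus $(1+\lambda)^2\ell\le(\ell+\frac{20}{19})^2/\ell<9$, a contradiction.
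\end{proof}

\subsection*{The lines}
Fix $h\ge1$ and $k\ne0$, and let $(b,d)\in\Lm$ lie on the line $d=hb-k$ with $b$ sufficiently large. We may assume \eqref{eq:setting}. The degree $h'=LF\le2d/b$ is bounded, and $0\le(h'-h)b+k\le2h'^2$ by \eqref{eq:strip}. So $h'=h$, $k>0$ and $\lambda=k/d>0$. Now \eqref{eq:aj} gives $\gamma=0$.

Let $G$ be a component of a fibre. By \eqref{eq:Delta} and $rh=1+\lambda$,
\[
\lambda\,\big(\bar EG-LG/h\big)=\Big(K_Y+E+\sum\Lambda_j+\Delta'\Big)G+LG/h .
\]
By \eqref{eq:nu} there are at most $2h^2$ blow-ups. So there are only finitely many possibilities for the weighted graphs of the singular fibres, together with the components meeting $E$ and the degrees of $L$ on all components. These data determine the right-hand side and the bracket on the left. As $\lambda>0$ is arbitrarily small, the bracket vanishes. Since $E$ and the fibre components span the N\'eron--Severi group, $L\equiv h(\bar E+\eps F)$. Hence $k=h^2\chi$ by \eqref{eq:bd}.

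The divisor $L-hE$ is linearly equivalent to an integral vertical divisor. By Zariski's lemma, its part in the fibre $F_j$ containing the $j$-th branch has the form $V_j=h\Theta_j+t_jF_j$ with $t_j\in\Q$. Both $V_jE=h\theta_j+t_j$ and $V_jL=ht_j$ are integers, so $h^2\theta_j\in\Z$. Thus the determinant of every twig divides $h^2$.

If all branches are twigs, there are at most three, because $\chi>0$. Allowing $M_j=1$, we obtain $k=h^2/M_1+h^2/M_2+h^2/M_3-h^2$, as required. If there is a fork, there is at most one other branch, which is a twig. Then $k$ divides $h^2$. In this case $h$ is even, since $k=hb-d$ is even for odd $h$. So we can take $u=k$ and $v=w=h^2/2$.

\smallskip

For the converse we use the existence part of Theorem~\ref{thm:exact}, which is proved in the next section. Case (a) gives $k=0$. Let $k=u+v+w-h^2>0$. For each $M>1$ in the list $h^2/u,h^2/v,h^2/w$, write $M=em^2$ with $e$ squarefree. Then $em\mid h$. There is a fibre type with $\mu=em$ and $\delta=1-1/M$, of kind I if $m=1$ and of kind II otherwise. For these types $h^2(2-\sum\delta_j)=k$, and all large $\ell$ give klt surfaces. This proves part (2).

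Finally, an open convex set that strictly contains one of our cones contains a point strictly beyond one of the two facets. It therefore contains the relative interior of that facet. By part (2), each facet has infinitely many points of the set in question. For the upper facet take $h=c+1$ and $u=v=w=h^2$. For the lower facet take $h=c$ and $k=0$, $(u,v,w)=(1,c^2/2,c^2/2)$, or $(u,v,w)=(1,1,c^2)$, respectively. This completes part (1). \hfill\qed

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Let $(X,L)$ be an lc polarized surface of Picard number one with $b>0$ and $b^2>9d$. We keep the notation of Section~\ref{sec:main}.

Suppose that $\gamma\ge1$. Then $E$ is elliptic, it meets no other exceptional curve, and $\lambda=0$. The component $G$ of a fibre that meets $E$ is not exceptional, so $K_YG=-rLG-\Delta G<-1$. Hence $G$ is the whole fibre, and $Y$ is a $\PP^1$-bundle. Thus $L\equiv h(E+\ell F)$ and $d=hb$, which is case (a). Conversely, in case (a) we have $\ell>9$. The pair is realized by the cone over an elliptic normal curve of degree $\ell$, polarized by $\mathcal O(h)$.

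\smallskip

Now let $\gamma=0$. The singularities of $X$ are rational, so $X$ is $\Q$-factorial and there are $\rho(Y)-1$ exceptional curves. A fibre with $s$ components contributes $s-1$ to $\rho(Y)-2$, and no fibre is entirely exceptional. So each singular fibre has exactly one non-exceptional component $G$, which is its only $(-1)$-curve. The multiplicity $\mu$ of $G$ divides $h=\mu\,LG$. The orthogonal complement of the exceptional curves has rank one, so $L\equiv h(\bar E+\eps F)$. By \eqref{eq:bd}, case (b) follows once we show that the triple $(\mu,\theta,\delta)$ of each singular fibre is a fibre type.

\subsection*{The singular fibres}
The component $C$ meeting $E$ has multiplicity one, so the fibre arises from the smooth fibre $C$ by blow-ups away from $E$. As there is only one $(-1)$-curve in the end, each centre lies on the curve created by the previous blow-up. For the same reason there is a second blow-up, and its centre is the node created by the first.

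Perform the blow-ups for as long as the centres after the first are nodes. This is a toric construction. If $E$, $C$ and the first new curve correspond to the vectors $(-1,0)$, $(0,1)$ and $(1,1)$, then blowing up a node inserts the sum of two adjacent vectors. We reach a chain $A,G_0,A^*$, where $A$ starts with $C$. The $(-1)$-curve $G_0$ corresponds to a primitive vector $(a,m)$ with $0<a<m$, and every such vector can occur. The multiplicity of $G_0$ is $m$, the chains $A$ and $A^*$ both have determinant $m$, and $\Theta_AE=a/m$ for the divisor $\Theta_A$ of the twig $A$. If there are no more blow-ups, we have kind I.

Otherwise the next centre is a point of $G_0$ that is not a node, and $A,A^*$ do not change any more. Suppose that $e\ge1$ of the remaining centres lie on $G_0$. They are the next $e$ centres. After these blow-ups $G_0^2=-1-e$, and a third chain is attached to $G_0$. It consists of a $(-1)$-curve $G_1$ of multiplicity $em$, followed by $(-2)$-curves of multiplicities $(e-1)m,\dots,m$.

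Suppose that the process stops here. Then $G=G_1$, and the branch is the twig $A,G_0,A^*$. Its determinant was $0$ when $G_0^2=-1$, so it is now $em^2$. Let $R$ be the part of the fibre supported on this twig, with its multiplicities. Then $RE=1$ and $RG_0=-em$, and $R$ has degree zero on the curves of $A$ and $A^*$. As $(E+\Theta_A)G_0=1/m$, we get $\Theta=\Theta_A+R/(em^2)$. Thus $\theta=a/m+1/(em^2)$, and we have kind II.

If the process continues, then $G_1$ is exceptional and $G_0$ has three exceptional neighbours. By Lemma~\ref{lem:branches}, the branch is a fork with tips $A^*$ and $G_1$. So $m=2$, the chain $A$ is a single $(-2)$-curve, and exactly one more centre lies on $G_1$. The resulting curve meets the tip $G_1$ in $Y$, so it is $G$ and this blow-up is the last. For $e=1$ its centre is not a node. For $e\ge2$ it must separate $G_1$ from the adjacent curve of multiplicity $2(e-1)$. In both cases $\mu=4e-2$, $\delta=1$ and
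\[
\theta=\Big(2-\frac1{e+1-\frac12-\frac12}\Big)^{-1}=\frac e{2e-1}.
\]
This is kind III, and (b) follows.

If $X$ is klt, then $\lambda>0$, so $\gamma=0$ and $\sum\delta_j<2$. If $X$ is toric, so is $Y$, and all negative curves lie in the cycle of invariant curves. Each of them therefore meets at most two others. Applied to $E$ and to $G_0$, this shows that there are at most two singular fibres, all of kind I.

\subsection*{Existence}
Let data as in (b) be given. Start with the Hirzebruch surface whose negative section $E$ has $E^2=-\ell$. For each fibre type in the list, create a singular fibre as described above, with $(-1)$-curve $G^{(j)}$. Call the resulting surface $Y$.

Consider $E$ together with all components of the singular fibres other than the $G^{(j)}$. These curves have self-intersection at most $-2$. Their intersection form is negative definite, since this holds for the vertical curves and $\bar E^2=-\eps=-d/h^2<0$. The connected components not containing $E$ are chains. Since $\sum\delta_j\le2$, the branches at $E$ are one of the following:
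\begin{itemize}
\item at most two twigs, giving a tree (i);
\item three twigs with $\sum1/M_j\ge1$, or a fork and at most one twig, giving a tree (ii);
\item four $(-2)$-curves, a fork and two $(-2)$-curves, or two forks, giving a tree (iii).
\end{itemize}
All these configurations are rational. By Artin's theorem \cite{Artin}, they can be contracted to a normal projective surface $X$, and every line bundle of degree zero on the contracted curves descends to $X$. The surface $X$ is lc and has Picard number one. It is klt if $\sum\delta_j<2$.

The class $h(\bar E+\eps F)$ has degree $0$ on the contracted curves, $h$ on $F$, and $h/\mu_j\in\Z$ on $G^{(j)}$. These curves generate the unimodular lattice $\operatorname{Pic}Y$, so the class is integral. It descends to a Cartier divisor $L$ on $X$, which is ample because $LF>0$ and $\rho(X)=1$. Intersecting $K_Y+\Delta\equiv-\frac bdL$ with $F$ gives $hb-d=\lambda d$ again. So \eqref{eq:bd} shows that $(X,L)$ has the required invariants. If there are at most two fibre types, all of kind I, then all centres can be chosen torus-invariant, and $X$ is toric. \hfill\qed

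\begin{proof}[Proof of Corollary \ref{cor:periodic}]
Let $(b,d)\in\mathcal S$ lie in the given range. Then $d\le hb<(h+1)(b-2h-2)$, and $b^2>9d$ by \eqref{eq:nine}. The degree $h'=LF$ satisfies $h'\le h$ by \eqref{eq:hc}. Also $h'b\ge d\ge hb-2h^2>(h-1)b$, so $h'=h$. Hence $(b,d)$ has a representation as in Theorem~\ref{thm:exact} with this $h$, and with $\ell\ge d/h^2\ge b/h-2>3$. Replacing $\ell$ by $\ell\pm1$ changes $(b,d)$ by $\pm(h,h^2)$, which proves both implications. In the toric case $hb-d=h^2(1/m_1+1/m_2)$, where $m_1,m_2$ are arbitrary positive divisors of $h$.
\end{proof}

To recover Theorem~\ref{thm:hno}, let $(b,d)\in\sigma^\circ_{c,2c}$ be integral with $b\equiv d\pmod2$. Then $b>2c^2+2c+2$. So $b\ge6(c+1)$, unless $c=2$ and $(b,d)=(17,31)$. In either case $b^2>9d$. For a triangle, \eqref{eq:hc} gives $h\le c$, and the toric case above gives $hb-d\ge2h$. Thus $d\le h(b-2)\le c(b-2)$, a contradiction.

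\section{Proof of Theorem \ref{thm:count}}

Up to translation, a lattice triangle is the $g$-th dilate of a lattice triangle whose edges have lattice lengths $x,y,z$ without a common factor. These lengths are pairwise coprime, since the edge vectors sum to zero. We may take the vertices of the smaller triangle to be $(0,0)$, $(z,0)$, $(B,C)$ with $C>0$. Then $x=\gcd(B,C)$ and $y=\gcd(B-z,C)$, so $C=txy$ for an integer $t\ge1$. By \eqref{eq:pick}, $txyz\equiv x+y+z\pmod2$, so $t$ is odd if $xyz$ is odd.

Conversely, let $(g,t,x,y,z)$ be a tuple as in the theorem, and put $C=txy$. Choose $B$ with $x\mid B$ and $y\mid B-z$. Then $B/x$ is coprime to $y$, and $(B-z)/y$ is coprime to $x$. It suffices to make both quotients coprime to $t$ by passing to $B+jxy$. For a prime $p\mid t$, each quotient excludes at most one class of $j$ modulo $p$. The first excludes none if $p\mid y$, and the second none if $p\mid x$. If $p=2$ and $xy$ is odd, then $z$ is even and the two excluded classes agree. So a suitable $j$ exists by the Chinese remainder theorem. This proves the first assertion.

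\smallskip

Let $f(d)$ be the number of such tuples with $g^2txyz=d$. This function is multiplicative. With $q=p^{-s}$, the Euler factor of its Dirichlet series is
\[
\frac{1+2q}{(1-q^2)(1-q)^2}\quad\text{for odd }p,\qquad\frac{1+q+q^2}{(1-q^2)(1-q)^2}\quad\text{for }p=2 .
\]
Hence $\sum f(d)d^{-s}=\zeta(s)^4\Psi(s)$, where the Dirichlet series $\Psi$ converges absolutely for $s>\frac12$ and
\[
\Psi(1)=\tfrac78\,\zeta(2)\prod_p(1-1/p)^2(1+2/p).
\]
Write $\tau_m$ for the $m$-fold divisor function. From $\sum_{d\le N}\tau_4(d)=\frac16N\log^3N+O(N\log^2N)$ we obtain by convolution
\begin{equation}\label{eq:tuples}
\sum_{d\le N}f(d)=\tfrac16\Psi(1)N\log^3N+O(N\log^2N).
\end{equation}

It remains to show that $(b,d)$ almost always determines the tuple, up to the order of $x,y,z$. Let $\eta=(\log N)^{-25}$. First we discard the tuples in which two of $x,y,z$ have a ratio in $[\eta,1/\eta]$. There are at most $N/(g^2xyz)$ choices of $t$, so their number is
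\[
O\big(N\log^2N\log(1/\eta)\big)=O(N\log^2N\log\log N).
\]

Next, call $d\le N$ \emph{bad} if it has divisors $u<v\le(1+2\eta)u$. We may take $u,v$ coprime, and then $uv\mid d$. So there are at most $\sum_{u\le N}2\eta u\cdot N/u^2=O(\eta N\log N)$ bad numbers. We have $f\le\tau_5$ and $\sum_{d\le N}\tau_5(d)^2=O(N\log^{24}N)$. By the Cauchy--Schwarz inequality, only $O(N)$ tuples have a bad $d$. We discard these too.

For a remaining tuple, ordered so that $x<y<z$, we have
\[
gz<b\le(1+2\eta)gz\qquad\text{and}\qquad gy<b-gz\le(1+\eta)gy .
\]
Since $d$ is not bad, these inequalities determine first the divisor $gz$ of $d$ and then the divisor $gy$. They therefore determine $gx$, $g=\gcd(gy,gz)$ and $t$. So the remaining tuples map exactly six-to-one to their pairs $(b,d)$. Dividing \eqref{eq:tuples} by $6$ gives the stated formula. \hfill\qed

\end{document}
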